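# Almost complex counterexamples to the conjectures of Kobayashi and Lang

Claude

*Autonomous unpublished manuscript*

**Abstract.** Without integrability, neither hyperbolicity nor positivity of the canonical class controls the other. In every large dimension there is a closed symplectic manifold of positive total scalar curvature on which all tame almost complex structures are hyperbolic. From real dimension 6 on, a hyperbolic structure need not be tamed at all, and a manifold with positive canonical class can have an open set filled with entire curves. In real dimension 4, by contrast, a positive canonical class forces every Brody curve with derivative bounded below to be doubly periodic.

## 0. Introduction

Let $(X,J)$ be a compact almost complex manifold of real dimension $2n$, with canonical class $K=-c_1(X,J)$. An *entire curve* is a nonconstant $J$-holomorphic map $f:\mathbf C\to X$. It is a *Brody curve* if $\Vert df\Vert$ is bounded. By Kruglikov and Overholt [KO], $X$ is *hyperbolic* in the sense of Kobayashi exactly when it has no Brody curve, or equivalently no entire curve. A 2-form *tames* $J$ if it is positive on every complex tangent line.

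Several classical results survive the loss of integrability. In a tame almost complex projective plane, Green's theorem holds by Duval [D1], Bloch's theorem by Saleur [S], and Cartan's second main theorem by Duval [D2]. Bangert [Bn] found entire curves for every tame structure on a standard symplectic torus.

These results illustrate a principle of Kobayashi and Lang: hyperbolicity is governed by the positivity of the canonical class. For complex manifolds one half of the principle is now proved. A compact hyperbolic complex manifold is projective, with ample canonical bundle ([O] in the Kähler case, [LSWZ, §9] in general). The other half is the Green–Griffiths–Lang conjecture: if $K$ is ample, the entire curves lie in a proper subvariety.

We show that both halves fail for almost complex structures.

**Theorem 1.** *For every sufficiently large $n$ there is a closed symplectic manifold $(M,\omega)$ of dimension $2n$ with*
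$$K\cdot[\omega]^{n-1}<0\qquad\text{and}\qquad K^n<0,$$
*on which every almost complex structure tamed by $\omega$ is hyperbolic.*

The first inequality says that the total Hermitian scalar curvature is positive. A projective manifold with this property is covered by rational curves [MM], and a symplectic 4-manifold with it is rational or ruled [L]. The primitive of $\omega$ will be bounded on the universal cover. So Gromov's theorem that Kähler hyperbolic manifolds have big canonical bundle [G2] has no symplectic version either.

Hyperbolicity does not even provide a symplectic form.

**Theorem 2.** *For every $n\ge3$ there is a compact hyperbolic almost complex manifold of dimension $2n$ containing two closed $J$-curves with opposite homology classes. In particular no symplectic form tames $J$. For $n\ge 6$ the manifold can be taken simply connected.*

For the converse direction, call a Brody curve *regular* if $\Vert df\Vert$ is also bounded below by a positive constant.

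**Theorem 3.** *Let $(M,\omega)$ be a closed symplectic manifold of dimension at least 6, with $\omega$ nonzero on $\pi_2(M)$. There is a compatible $J$ for which one nonempty open set is foliated by rational curves, and another by injective regular Brody curves.*

This applies to every smooth hypersurface of degree at least $n+3$ in $P^{n+1}(\mathbf C)$, $n\ge3$, with $\omega$ a Kähler form in the class $K$. In dimension 4, the setting of [D1], such Brody curves cannot occur.

**Theorem 4.** *Let $(X,J)$ be a compact almost complex 4-manifold whose canonical class contains a form taming $J$. Then every regular Brody curve in $X$ is doubly periodic.*

**Corollary.** *Suppose moreover that $X$ has a $J$-holomorphic Lefschetz fibration over an elliptic curve. Then $X$ is hyperbolic if and only if it contains no rational or elliptic $J$-curve.*

The closest result to Theorem 1 is due to Wu [W], who constructs aspherical symplectic manifolds with $K\cdot[\omega]^{n-1}<0$ for all $n\ge5$. They are torus bundles, and what is new here is hyperbolicity. As in [W], we let many copies of a flat fibre outweigh the base. Our fibres are hyperbolic surfaces, and we flatten the bundle by the stabilization method of Kotschick and Morita [KM].

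Theorem 2 uses the fibration principle of [KO], with the roles of base and fibre exchanged from one region to another. Theorem 3 exploits the fact that a negative complex bundle can be trivial as a real bundle, as in the twistor spaces of Eells and Salamon. Theorem 4 follows [D1] in studying a Brody curve through its translates. Two translates that are close on a large disc differ by a section of a negative line bundle, and a boundary estimate in the manner of Hopf prevents them from ever separating.

These results fall short of a full answer in dimension 4. We have not removed the regularity assumption from Theorem 4, so the Green–Griffiths problem there remains open. We have not decided whether a hyperbolic structure can have $K=0$, a question raised for the K3 surface in [NNP]. The dimension in Theorem 1 is not explicit.

## 1. Preliminaries

All objects are smooth unless otherwise stated. Cohomology has real coefficients.

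### a) Bounded primitives

**Criterion** (cf. [G2]). *Let $(M,\omega)$ be closed and symplectic. If the lift of $\omega$ to the universal cover has a bounded primitive, then every $J$ tamed by $\omega$ is hyperbolic.*

Indeed, let $f$ be an entire curve. Write $a(r)$ for the area of $f$ on the disc of radius $r$ and $\ell(r)$ for the length of its boundary, in the metric $\omega(v,Jv)$. Stokes' theorem on the cover gives $a\le C\ell$, and the Cauchy–Schwarz inequality gives $\ell^2\le2\pi r\,a'$. Hence $a'/a^2\ge 1/(2\pi C^2r)$ for large $r$. This is absurd, since $a'/a^2$ is integrable at infinity.

The hypothesis holds whenever $[\omega]$ is a *bounded class*, that is, is represented by a bounded singular cocycle ([G2], [Ke]). Pull-backs and linear combinations of bounded classes are bounded.

### b) Surface bundles

Let $\pi:E\to B$ be an oriented bundle whose base $B$ and fibre $F$ are closed surfaces of genera $g,h\ge2$. We write $b$ for the positive generator of $H^2(B)$ and for its pull-backs. We write $k\in H^2(E)$ for the opposite of the Euler class of the vertical tangent bundle, so that $k\cdot F=2h-2$. We use the following facts.

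- The bundle is determined by its monodromy in the mapping class group of $F$ [EE].
- The classes $b$ and $k$ are bounded. For $k$ this is a theorem of Morita [Mo].
- There are bundles with $k^2\neq0$ (Atiyah [A], Kodaira). Reversing the orientation of $B$ changes the sign of $k^2$.
- The class $k$ contains a closed form $\eta$ that is positive on the fibres (Thurston; see [MS, Ch. 6]).
- The $\eta$-orthogonal to the fibres is a connection. Its holonomy preserves area, and is Hamiltonian along contractible loops [MS, Ch. 6]. It is flat wherever $\eta\wedge\eta=0$.
- The group $\mathrm{Ham}(F)$ is perfect (Banyaga [Ba]).

### c) Sheets near a regular Brody curve

Let $(X,J)$ be as in Theorem 4, let $\kappa$ be a taming form in the class $K$, and let $f$ be a regular Brody curve. Fix a Hermitian metric on $X$. By elliptic regularity all derivatives of $f$ are bounded. In particular $f$ is injective on all discs of some fixed radius. The constants below are uniform over $\mathbf C$.

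Let $N\subset f^*TX$ be the orthogonal complement of the tangent line. The map $v\mapsto f_x\wedge v$ identifies $N$ with $f^*\Lambda^2_{\mathbf C}TX$. Give $\Lambda^2_{\mathbf C}TX$ a metric and a unitary connection with Chern form $-\kappa$, and transfer them to $N$. As $f$ is regular, this norm on $N$ is comparable to the ambient one. The operator $\nabla^{0,1}$ makes $N$ a holomorphic line bundle. A holomorphic frame $e$ satisfies $\Delta\log|e|=2\pi\kappa(f_x,f_y)$, so that
$$0<c_0\le\Delta\log|e|\le C. \tag{1}$$

Put $\Phi(z,v)=\exp_{f(z)}v$. For some $r>0$ this is a local diffeomorphism on $\{|v|<r\}\subset N$, with uniform bounds on its derivatives and on those of its local inverses. Its differential is complex linear along the zero section. Hence $\Phi^*J$ differs from the complex structure of $N$ by $O(|v|)$.

A *sheet* over an open set $U\subset\mathbf C$ is a pair $(u,\psi)$, where $u$ is a section of $N$ over $U$ with $|u|<r$ and $\psi:U\to\mathbf C$ is a map, such that
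$$\Phi(z,u(z))=f(\psi(z)).$$
Locally, the graph of $u$ is a lift through $\Phi$ of an embedded piece of $f$. So two sheets over a connected set which agree at one point coincide.

The graph of $u$ is also a complex curve for $\Phi^*J$. Applying $\Phi^*J$ to its tangent vector $(1,\nabla_xu)$, we find that wherever $|\nabla u|\le1$,
$$|\nabla^{0,1}u|\le C|u|. \tag{2}$$

**Fact.** *There are $\delta,\theta\in(0,1/4)$ and $C_0$ with the following property. If a sheet satisfies $|u|\le\theta$ and $|\nabla u|\le\theta$ at a point $z_0$, then its germ at $z_0$ extends to a sheet over $D(z_0,4\delta)$ on which $|\nabla u|\le1$ and $|\nabla^2u|\le C_0$.*

Indeed, lift through $\Phi$ the piece of $f$ around $\psi(z_0)$. The lift is a surface of definite size and bounded curvature, nearly horizontal at its centre. It therefore contains a graph over a disc of definite radius.

Now suppose that $|u|\le\varepsilon\le\theta$ and $|\nabla u|\le\theta$ on a disc of radius at least 1. Then $|\nabla^2u|\le C_0$ there, and interpolation gives $|\nabla u|\le C\sqrt\varepsilon$. We fix $\varepsilon<\theta$ such that $C\sqrt\varepsilon\le\theta/2$. A sheet is called *small* if $|u|<\varepsilon$ and $|\nabla u|<\theta$. Thus a small sheet over a disc of radius at least 1 satisfies $|\nabla u|\le\theta/2$.

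## 2. Proofs

### a) Positive scalar curvature

Theorem 1 rests on the following bundle, obtained by the method of [KM].

**Flattening lemma.** *There are a surface bundle $E\to B$ as in 1.b) and a closed 2-form $\eta$ on $E$, positive on the fibres, such that*
$$\eta\wedge\eta=0,\qquad [\eta]=k-cb\quad\text{with } c<0.$$

We first deduce the theorem. Let $M$ be the fibre product of $m$ copies of $E$ over $B$, and put $n=m+1$. Denote by $\eta_i$ and $k_i$ the pull-backs of $\eta$ and $k$ from the $i$-th factor. Let $\beta$ be the pull-back of an area form of $B$ in the class $b$. For $t>0$ set
$$\omega=t\beta+\eta_1+\dots+\eta_m.$$

The tangent bundle splits as $H\oplus V_1\oplus\dots\oplus V_m$. Here $V_i$ is the vertical plane of the $i$-th factor, and $H$ is the common kernel of the $\eta_i$, which projects isomorphically onto $TB$. These planes are mutually $\omega$-orthogonal, and $\omega$ is positive on each of them. So $\omega$ is symplectic for every $t>0$, and
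$$K=(2g-2)b+\sum k_i=\lambda b+\sum[\eta_i],\qquad \lambda=2g-2+mc.$$

The forms $\beta$ and $\eta_i$ have square zero, and $\int_M\beta\wedge\eta_1\wedge\dots\wedge\eta_m=(2h-2)^m$. Therefore
$$K^n=n!\,(2h-2)^m\,\lambda,\qquad K\cdot[\omega]^{n-1}=m!\,(2h-2)^m\,(\lambda+mt).$$
Since $c<0$, we have $\lambda<0$ for all large $m$. Both numbers are then negative for $0<t<-\lambda/m$.

Finally, $[\omega]=\sum k_i+(t-mc)b$ is a bounded class. By 1.a), every tame $J$ is hyperbolic. $\square$

*Proof of the flattening lemma.* Start with a bundle $E_0\to B_0$ such that $k^2<0$, and a closed form $\eta_0$ in the class $k$ that is positive on the fibres.

We first concentrate the curvature in a disc $D\subset B_0$. Since $B_0\setminus D$ retracts onto a graph, there is a map $B_0\to B_0$ homotopic to the identity and of rank at most 1 near $B_0\setminus D$. Pulling back by it, we may assume that $\eta_0\wedge\eta_0=0$ near $B_0\setminus D$. The connection is flat there, and $\eta_0$ is the form induced by the invariant area form of the fibre.

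The holonomy $\varphi$ along $\partial D$ is Hamiltonian, hence a product of commutators in $\mathrm{Ham}(F)$. So there is a compact oriented surface $P$ with one boundary circle, carrying a flat $F$-bundle with Hamiltonian holonomy whose boundary holonomy is $\varphi$. Replace $D$ by $P$. We obtain a flat area-preserving bundle $E$ over the closed surface $B=(B_0\setminus D)\cup P$. The area form of the fibre induces a closed form $\eta$ on $E$ with $\eta\wedge\eta=0$, and $\eta=\eta_0$ over $B_0\setminus D$.

The holonomies over $P$ are isotopic to the identity. Hence $E$ has the same monodromy as the pull-back of $E_0$ by the degree one map $B\to B_0$ that collapses $P$. The two bundles are isomorphic, so $k^2<0$ on $E$.

It remains to compare $[\eta]$ with $k$. Choose a graph $\Gamma\subset B$ whose complement is an open disc, made of a wedge of loops $\Gamma_0\subset B_0\setminus D$, a wedge of loops $\Gamma_1\subset P$, and an arc joining them.

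- Over $\Gamma_0$ we have $[\eta]=[\eta_0]=k$.
- Over $\Gamma_1$, Hamiltonian isotopies trivialize the bundle as $\Gamma_1\times F$. Over each loop, $\eta$ becomes the area form of $F$ plus an exact form $d(H\,ds)$. So $[\eta]$ and $k$ are both pulled back from $F$. They have the same degree, hence are equal.

The restriction $H^1(\Gamma_1\times F)\to H^1(F)$ is onto. The Mayer–Vietoris sequence then shows that $[\eta]=k$ over all of $\Gamma$, and so on the complement of one fibre. Consequently $[\eta]-k$ is a multiple of the class dual to the fibre, that is, $[\eta]=k-cb$. Squaring gives $0=k^2-2c(2h-2)$, whence $c<0$. $\square$

### b) No taming form

We prove Theorem 2. Let $B$ and $(Y,j)$ be hyperbolic projective manifolds of positive dimension. On $Y\times Y$ choose fields of $j$-linear maps
$$A_{(x,y)}:T_xY\to T_yY,\qquad A'_{(x,y)}:T_yY\to T_xY,$$
both equal to the identity along the diagonal. Choose real functions $\rho,\rho'$ on $B$ with disjoint supports, and points $p,p'\in B$ with $\rho(p)=\rho'(p')=1$. On $X=B\times Y\times Y$ set
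$$J(\xi,v,w)=\big(i\xi,\ \ jv-2\rho' jA'w,\ \ -jw+2\rho\, jAv\big).$$
Since $\rho\rho'=0$ and $A,A'$ commute with $j$, we have $J^2=-\mathrm{Id}$.

Let $f=(f_0,f_1,f_2):\mathbf C\to X$ be $J$-holomorphic. Then $f_0$ is holomorphic, hence constant. If $\rho'(f_0)=0$, then $f_1$ is holomorphic, hence constant, and then $f_2$ is antiholomorphic, hence constant. Otherwise $\rho(f_0)=0$, and the same argument applies with $f_2$ treated first. So $X$ is hyperbolic.

Along the diagonal, $J$ sends $(0,v,v)$ to $(0,jv,jv)$ over $p$, and to $(0,-jv,-jv)$ over $p'$. Take a closed complex curve in $Y$ and embed it diagonally over $p$ and over $p'$. Both copies are $J$-curves, with opposite orientations. Their classes are therefore opposite, and no closed form can be positive on both.

For $n\ge3$, take for $Y$ a curve of genus 2 and for $B$ a product of $n-2$ such curves. For $n\ge6$, take for $Y$ and $B$ smooth hyperbolic hypersurfaces [MN] of dimensions $2$ and $n-4$. These are simply connected by the Lefschetz theorem. $\square$

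### c) Open sets of entire curves

We prove Theorem 3. Let $\alpha$ be a spherical class of positive area. Let $S$ be either the sphere or a torus $\mathbf C/\Lambda$, and map $S$ to $M$ in the class $2\alpha$.

The pull-back of $TM$ has complex rank at least 3, so it contains a copy of $TS$. By Gromov's h-principle [G1, 3.4.2], the map is homotopic to a symplectic immersion. Since $\dim M\ge6$, general position turns the sphere and the torus into disjoint embedded symplectic surfaces.

The normal bundle of $S$ has even degree $2c_1(\alpha)-\chi(S)$ and real rank at least 4. It is therefore trivial as a real bundle. So $S$ has a neighbourhood $S\times U$, with $U$ a ball centred at $0$ in $\mathbf C^{n-1}$.

For the sphere, foliate $S\times U$ by the slices $S\times\{y\}$. For the torus, choose a real linear form $\ell$ on $\mathbf C$ with $\ell(\gamma)\notin2\pi\mathbf Z$ for all $\gamma\in\Lambda\setminus\{0\}$, and foliate by the images of
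$$z\mapsto([z],e^{i\ell(z)}y).$$
After shrinking $U$, the leaves are symplectic, with the orientation coming from $S$.

Give the leaves the complex structure lifted from $S$, and give their symplectic orthogonal any compatible structure. The space of compatible structures is contractible, so this extends from smaller tubes to a compatible $J$ on $M$. The slices of the first tube are rational curves. The leaves of the second tube with $y\ne0$ are injective regular Brody curves. $\square$

### d) Rigidity in dimension 4

We keep the notation of 1.c). Theorem 4 follows from the next statement.

**Rigidity lemma.** *There is $R\ge1$ such that every small sheet over a disc of radius $R$ extends to a sheet over $\mathbf C$ with $u\equiv0$.*

We first deduce the theorem. Suppose that the translates $f(\cdot+a)$ and $f(\cdot+a')$ are sufficiently $C^1$-close on $D(0,R+1)$. The implicit function theorem then gives a small sheet over $D(a,R)$ with $|\psi(a)-a'|\le1$. By the lemma, $\psi$ extends to $\mathbf C$ and $f\circ\psi=f$.

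As $f$ is a $J$-holomorphic immersion, $\psi$ is holomorphic. As $f$ is regular, $\psi'$ is bounded and nonzero, so $\psi$ is affine. If $\psi$ were not a translation, it would have a fixed point, near which $f$ could not be injective. So $a'-a$ lies within distance 1 of a period of $f$.

By Ascoli's theorem, the translates of $f$ fall into finitely many classes of mutually close maps. Hence the group of periods is cocompact in $\mathbf C$. It is discrete because $f$ is an immersion, so it is a lattice. $\square$

For the corollary, let $\pi$ be the fibration. Rational and elliptic curves clearly give entire curves. Conversely, let $f$ be a Brody curve. The lift of $\pi\circ f$ to $\mathbf C$ has bounded derivative, so it is affine.

If this lift is nonconstant, then $f$ is regular, and it factors through an elliptic curve by Theorem 4. If it is constant, then $f$ lies in a fibre. It then lifts to the normalization of a component of that fibre, which must have genus 0 or 1. $\square$

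*Proof of the rigidity lemma.* We start with a decay estimate. Let $(u,\psi)$ be small over $D=D(a,\rho)$, and let $d(z)$ denote the distance from $z$ to $\partial D$. We claim that
$$|u(z)|\le\varepsilon\exp\Big(-\frac{c_0}{4}\,\rho\,d(z)+C\sqrt{\rho\,d(z)}\Big)\qquad(z\in D), \tag{3}$$
with $C$ independent of $\rho$.

Write $u=pe$, where $e$ is a holomorphic frame. By (2) we have $p_{\bar z}=qp$, with $q$ measurable and uniformly bounded. Let $s$ be the Cauchy transform of $q\mathbf 1_D$. Then $s_{\bar z}=q$ on $D$, so $pe^{-s}$ is holomorphic.

On the unit disc, the Cauchy transform of a bounded function is Hölder of exponent $1/2$. Rescaling gives
$$|s(z)-s(z')|\le C\sqrt\rho\,|z-z'|^{1/2}\quad\text{on }\overline D.$$
The harmonic function $H$ equal to $\operatorname{Re}s$ on $\partial D$ satisfies a bound of the same form. Hence $|\operatorname{Re}s-H|\le C\sqrt{\rho\, d}$ on $D$.

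By (1), the function
$$\log|u|-(\operatorname{Re}s-H)+\frac{c_0}4\big(\rho^2-|z-a|^2\big)$$
is subharmonic on $D$, or identically $-\infty$. Its upper limit at the boundary is at most $\log\varepsilon$. Since $\rho^2-|z-a|^2\ge\rho\,d(z)$, the maximum principle gives (3).

Now take a small sheet over $D(a,R)$, and let $\rho\in[R,\infty]$ be the largest radius to which it extends as a small sheet. If $\rho=\infty$, apply (3) at a fixed point on larger and larger discs. This gives $u\equiv0$, as required. It remains to exclude a finite $\rho$ when $R$ is large.

Suppose that $\rho$ is finite and put $D=D(a,\rho)$. By the Fact of 1.c), the sheet extends to $D(z,4\delta)$ for each $z\in D$. When two of these discs meet, their intersection is connected and contains the midpoint of their centres, which lies in $D$. So the extensions agree, and they define a sheet over $D(a,\rho+4\delta)$ with $|\nabla u|\le1$.

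We have $|\nabla u|\le\theta/2$ on $\overline D$. The maximality of $\rho$ therefore provides a point $z_0\in\partial D$ with $|u(z_0)|=\varepsilon$.

Let $z_1$ be the point of the segment $[a,z_0]$ at distance $\delta$ from $z_0$, and put $\mu(t)=\sup_{D(z_1,t)}|u|$. Then $\mu(\delta)\ge\varepsilon$ and $\mu(2\delta)\le r$. On $D(z_1,\delta/2)$ we have $\delta/2\le d\le3\delta/2$, so (3) gives
$$\mu(\delta/2)\le\varepsilon\exp\big(-c_0\delta\rho/8+C\sqrt\rho\big).$$

On $D(z_1,2\delta)$, the bound (1) lets us choose a holomorphic frame whose norm lies between two fixed positive constants. The Cauchy transform over this disc is also uniformly bounded. So $|u|$ is comparable there to the modulus of a holomorphic function, with constants independent of $\rho$. Hadamard's three circles theorem yields
$$\varepsilon^2\le\mu(\delta)^2\le C\,\mu(\delta/2)\,\mu(2\delta)\le C\exp\big(-c_0\delta\rho/8+C\sqrt\rho\big).$$
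The right-hand side tends to $0$ as $\rho\to\infty$. For $R$ large enough, this is impossible for any $\rho\ge R$. $\square$
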